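\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\E}{\mathbb{E}}

\title{Correlation Clustering with Cost Bounded by Bad Triangle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In correlation clustering, the edges of a complete graph are labelled positive or negative, and we seek a partition of the vertices that contradicts as few labels as possible. Every partition makes a mistake on each \emph{bad triangle}, a triangle with exactly one negative edge. The cost of covering all bad triangles is therefore a lower bound on the optimum $\OPT$, and many fast algorithms are analyzed against it.

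We study how strong this lower bound is. Let $\tau$ be the least number of edges that meet every bad triangle, and let $\tau^*$ be the value of its linear programming relaxation. Cao, Huang and Su (2024) proved $\OPT\le 2.4\,\tau^*$. Adriaens and Tatti (2026) proved $\OPT\le\frac32\tau$ and asked whether their constant can be improved.

We answer this question by proving $\OPT\le\frac43\tau$, and we improve the integrality gap bound to $\OPT\le\frac94\tau^*$. For half-integral solutions we determine the gap exactly. If a multiset of edges meets every bad triangle twice, then some clustering makes no more mistakes than the size of the multiset, and the constant in this statement is optimal. All three bounds come with deterministic polynomial-time algorithms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Correlation clustering, introduced by Bansal, Blum and Chawla \cite{BBC}, groups objects on the basis of pairwise judgements that may contradict one another. The input is a complete graph $G=(V,E)$ whose edges are positive or negative. A partition of $V$ makes a \emph{mistake} on each positive edge between two clusters and on each negative edge inside a cluster. Computing the minimum number of mistakes, $\OPT$, is NP-hard.

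A triangle with two positive edges and one negative edge is \emph{bad}. A \emph{fractional cover} is a vector $y\in\mathbb{R}_{\ge0}^E$ with
\begin{equation}\label{eq:lp}
 y_{uv}+y_{vw}+y_{uw}\ge1\qquad\text{for every bad triangle }uvw .
\end{equation}
Write $|y|=\sum_e y_e$, and let $\tau^*$ be the minimum of $|y|$. A \emph{transversal} is a set of edges that meets every bad triangle. A \emph{double cover} is a vector $z\in\{0,1,2\}^E$ whose sum on every bad triangle is at least $2$, that is, twice a half-integral solution of \eqref{eq:lp}. Let $\tau$ and $\tau_2$ be the minimum sizes of a transversal and of a double cover. The mistakes of any clustering form a transversal, so
\[
 \tau^*\le\tau_2/2\le\tau\le\OPT .
\]

These bounds are the basis of several scalable algorithms, because covers are much cheaper to compute than solutions of stronger relaxations \cite{Veldt,CHS,AT}. The analysis of the pivot algorithm by Ailon, Charikar and Newman \cite{ACN} shows $\OPT\le3\tau^*$. Cao, Huang and Su \cite{CHS} lowered the factor to $2.4$, and stars show that it is at least $2$. For transversals, Veldt \cite{Veldt} proved $\OPT\le2\tau$, and Adriaens and Tatti \cite{AT} proved $\OPT\le\frac32\tau$. They asked whether $\OPT=\tau$ always holds and, if not, whether $\frac32$ can be improved. Cao and Xu \cite{CX} answered the first question by giving a graph with $\OPT>\tau$.

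We answer the second question and improve the bounds in terms of $\tau_2$ and $\tau^*$ as well. We give the following deterministic polynomial-time algorithms and lower bound.
\begin{enumerate}
\item An algorithm that turns a double cover $z$ into a clustering with at most $|z|$ mistakes (Section~\ref{sec:double}). The bound that follows from \cite{CHS} is $1.2\,|z|$.
\item An algorithm that turns a fractional cover $y$ into a clustering with at most $\frac94|y|$ mistakes (Section~\ref{sec:frac}).
\item An algorithm that turns a transversal $T$ into a clustering with at most $\frac43|T|$ mistakes (Section~\ref{sec:trans}).
\item A lower bound showing that the first guarantee is optimal (Section~\ref{sec:lower}).
\end{enumerate}
We do not determine the optimal constants in the second and third results. In particular, it remains open whether $\OPT\le2\tau^*$.

The earlier bounds grow a cluster around one pivot vertex and compare cost with budget on each triangle separately. Our proofs count configurations on four vertices. For double covers, the pivot is an \emph{edge}, and the cluster is the union of two neighborhoods. For fractional covers, we split the solution between this edge pivot and a vertex pivot, whose worst cases differ. For transversals, we use paths on four vertices to move surplus from some triangles to others.

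\section{Related Work}

The standard linear program for correlation clustering imposes the triangle inequality on every triple of vertices. It is at least as strong as \eqref{eq:lp}, so the roundings of Charikar, Guruswami and Wirth \cite{CGW} and of Chawla et al.\ \cite{CMSY}, the latter with factor $2.06$, do not bound $\OPT/\tau^*$. Still stronger relaxations give approximation ratios well below $2$ \cite{CLN,Cluster,GS}. Our results concern the strength of the bad triangle bounds and do not improve those ratios. Finding a minimum transversal is the \textsc{MinSTC+} problem of Sintos and Tsaparas \cite{ST}. Multiple covers of triangles in unsigned graphs were studied by Chalermsook et al.\ \cite{CKSU}.

We use several established ideas. Summing the cost of a random pivot over triangles is due to \cite{ACN,CMSY}, and choosing a good pivot deterministically is due to van Zuylen and Williamson \cite{vZW}. The vertex pivot in Section~\ref{sec:frac} is of the kind analyzed in \cite{CHS,AT}. Adriaens and Tatti \cite{AT}, following an idea of Lov\'asz, round \eqref{eq:lp} to a transversal with coupled random thresholds for positive and negative edges. We use such thresholds to obtain a double cover. Cao et al.\ \cite{Cluster} use nonnegativity of squares to balance different triangles when rounding the cluster LP. All proofs below are self-contained.

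\section{Finding a Clustering from a Double Cover}\label{sec:double}

Suppose that each edge has a nonnegative \emph{budget}. An edge \emph{touches} $C\subseteq V$ if it has an endpoint in $C$, and it \emph{leaves} $C$ if it has exactly one. The \emph{surplus} $\sur(C)$ is the total budget of the edges touching $C$, minus the number of negative edges inside $C$, minus the number of positive edges leaving $C$. A nonempty set is \emph{affordable} if its surplus is nonnegative.

All our algorithms repeatedly make an affordable set a cluster and delete it from the graph. Each edge is deleted once, and whether it is a mistake is decided at that moment. Hence the number of mistakes is at most the total budget. A cover remains a cover when vertices are deleted, so in each case it suffices to find one affordable set.

In this section the budgets are given by a double cover $z$. Write $u\sim v$ if $u=v$ or if $uv$ is a positive edge with $z_{uv}=0$. Let $N(u)=\{v:v\sim u\}$, and note that $u\in N(u)$.

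Algorithm~\ref{alg:edge}, \textsc{EdgePivot}, considers all singletons and all sets $C_{uv}=N(u)\cup N(v)$ with $u\sim v$ [line 3]. It outputs an affordable candidate as a cluster [line 4] and continues with the remaining vertices [line 5].

\begin{algorithm}[ht]
\caption{\textsc{EdgePivot}}\label{alg:edge}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} signed complete graph $G$, double cover $z$
\WHILE{$G$ has a vertex}
\STATE $\mathcal F\gets\{\{v\}:v\in V\}\cup\{N(u)\cup N(v):u\sim v\}$, computed in the current graph
\STATE output a set $C\in\mathcal F$ with $\sur(C)\ge0$
\STATE delete $C$ from $G$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:double}
For every double cover $z$, \textsc{EdgePivot} runs in polynomial time and makes at most $|z|$ mistakes. In particular, $\OPT\le\tau_2$.
\end{thm}

The covering constraints are used through two facts about a negative edge $wx$.
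\begin{itemize}
\item[(F1)] If $w\sim u\sim x$ for some $u$, then $z_{wx}=2$.
\item[(F2)] If $w\sim u$ and $ux$ is positive with $z_{ux}=1$, then $z_{wx}\ge1$.
\end{itemize}
Define the \emph{spare budget} of an edge by $s_e=\max(z_e-1,0)$ if $e$ is positive, and by $s_e=z_e$ if $e$ is negative. Put $s(v)=\sum_{w\ne v}s_{vw}$. An edge contributes to $\sur(C)$ as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
edge & inside $C$ & leaving $C$\\
\midrule
positive, $z_e=0$ & $0$ & $-1$\\
positive, $z_e\ge1$ & $1+s_e$ & $s_e$\\
negative & $1-(2-z_e)$ & $s_e$\\
\bottomrule
\end{tabular}
\end{center}
Summing over all ordered pairs $(u,v)$ with $u\sim v$, including those with $u=v$, gives
\begin{equation}\label{eq:split}
 \sum_{u\sim v}2\sur(C_{uv})=I-2K+R-L .
\end{equation}
Here each term is a sum over tuples $(u,v,w,x)\in V^4$ with $u\sim v$:
\begin{itemize}
\item $I$ counts the tuples with $w,x\in C_{uv}$ and $w\not\sim x$;
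\item $K$ counts the tuples with $w\in C_{uv}$, $x\notin C_{uv}$ and $w\sim x$;
\item $R$ sums $s_{wx}$ over the tuples in which $wx$ leaves $C_{uv}$ or is a positive edge inside $C_{uv}$;
\item $L$ sums $2-z_{wx}$ over the tuples in which $wx$ is a negative edge inside $C_{uv}$.
\end{itemize}
Let $c(u,x)=|N(u)\cap N(x)|$. Sums over $(u,x)$ are over ordered pairs.

\begin{lem}\label{lem:square}
$I-2K\ge\sum_{(u,x):\,u\not\sim x}c(u,x)^2$.
\end{lem}
\begin{proof}
For a graph $F$ on $\{1,2,3,4\}$, let $[F]$ count the tuples $(v_1,\dots,v_4)\in V^4$ such that, for all $i\ne j$, we have $v_i\sim v_j$ exactly when $ij$ is an edge of $F$. Repeated vertices are allowed. Permuting coordinates shows that $[F]$ depends only on the isomorphism type of $F$. We need the path, the cycle, the claw $K_{1,3}$, the paw (a triangle with a pendant edge) and the diamond ($K_4$ minus an edge).

For $u\sim v$, partition $C_{uv}$ into $O=N(u)\cap N(v)$, $A=N(u)\setminus N(v)$ and $B=N(v)\setminus N(u)$. A tuple counted by $I$ is a diamond if $w,x\in O$, and a paw if exactly one of them is in $O$. It is a claw if both are in $A$ or both are in $B$, and a path otherwise. A tuple counted by $K$ is a paw if $w\in O$, and a path otherwise. Hence
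\[
 I=[\text{diamond}]+4[\text{paw}]+2[\text{claw}]+2[\text{path}],\qquad
 K=[\text{paw}]+2[\text{path}].
\]
Expanding a square in the same way gives
\[
 0\le\sum_{u\sim v}(|A|-|B|)^2=2[\text{claw}]+2[\text{paw}]-2[\text{path}]-2[\text{cycle}].
\]
Therefore $I-2K\ge[\text{diamond}]+2[\text{cycle}]$. Finally, $\sum_{u\not\sim x}c(u,x)^2=[\text{diamond}]+[\text{cycle}]$.
\end{proof}

A \emph{costly path} is a tuple $(w,u,v,x)$ with $w\sim u\sim v\sim x$ such that $wx$ is negative and $z_{wx}\le1$. By (F1), we have $u\not\sim x$ and $v\not\sim w$. Call $ux$ and $vw$ its \emph{diagonals}. Call an edge \emph{plain} if it is positive with $z_e=1$, and \emph{rich} if $z_e=2$. By (F1) again, each diagonal is plain or rich.

Let $\Pi_1$ be the number of costly paths in which $ux$ is plain. Let $\Pi_2$ be the number in which both diagonals are rich.

\begin{lem}\label{lem:loss}
$L\le4\Pi_1+4\Pi_2$.
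\end{lem}
\begin{proof}
Let $wx$ be a negative edge inside $C_{uv}$ with $z_{wx}\le1$. By (F1), one endpoint is in $N(u)\setminus N(v)$ and the other is in $N(v)\setminus N(u)$. So $L$ is twice the sum of $2-z_{wx}$ over all costly paths. If a diagonal is plain, then $z_{wx}=1$ by (F2). Thus
\[
 2-z_{wx}\le\mathbf 1[ux\text{ is plain}]+\mathbf 1[vw\text{ is plain}]+2\cdot\mathbf 1[\text{both are rich}].
\]
Reversing a costly path exchanges its diagonals, so each of the first two indicators sums to $\Pi_1$.
\end{proof}

\begin{lem}\label{lem:credit}
Suppose that $s(v)\le|N(v)|$ for every vertex $v$. Then
\[
 R+\sum_{(u,x):\,u\not\sim x}c(u,x)^2\ge4\Pi_1+4\Pi_2 .
\]
\end{lem}
\begin{proof}
For $u\not\sim x$, let
\[
 M(u,x)=\{w\in N(u): wx\text{ is negative and }z_{wx}\le1\}.
\]
The costly paths with second vertex $u$ and last vertex $x$ are obtained by choosing any $w\in M(u,x)$ and any $v\in N(u)\cap N(x)$. Write $R=R_1+R_2$, where $R_1$ comes from negative edges with $z_e=1$ and $R_2$ comes from rich edges. No other edge has spare budget.

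\smallskip\noindent\emph{Plain diagonals.}
Let $ux$ be plain and let $w,w'\in M(u,x)$, possibly equal. By (F2), $z_{wx}=1$. The set $C_{uw'}$ contains $w$ but not $x$. Thus each of the tuples
\[
 (u,w',w,x),\quad(w',u,w,x),\quad(u,w',x,w),\quad(w',u,x,w)
\]
contributes $1$ to $R_1$. Each such tuple determines $(u,x,w,w')$. Indeed, $x$ is the one of its last two vertices outside the cluster, and $u$ is the one of its first two vertices with a positive edge to $x$. Hence $R_1\ge4\sum_{(u,x)\text{ plain}}|M(u,x)|^2$. Since $c^2+4m^2\ge4cm$,
\[
 R_1+\sum_{(u,x)\text{ plain}}c(u,x)^2\ \ge\ 4\sum_{(u,x)\text{ plain}}c(u,x)\,|M(u,x)|\ =\ 4\Pi_1 .
\]

\noindent\emph{Rich diagonals.}
Fix a rich edge $\{u,x\}$. Put $O=N(u)\cap N(x)$ and $M=M(u,x)\cup M(x,u)$. The three sets $O$, $M(u,x)$ and $M(x,u)$ are pairwise disjoint. Let $\pi$ be the number of rich edges between $O$ and $M$. These edges correspond exactly to the paths counted by $\Pi_2$ whose second and last vertices are $u$ and $x$ in some order. So it suffices to show that $\{u,x\}$ contributes at least $4\pi$ to $R_2$.

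Every rich edge has spare budget at least $1$. By the hypothesis,
\begin{equation}\label{eq:degrees}
 \sum_{a\in M}|N(a)|\ge\sum_{a\in M}s(a)\ge\pi,\qquad
 \sum_{a\in O}|N(a)|\ge\sum_{a\in O}s(a)\ge\pi .
\end{equation}
If $a\in M(u,x)$ and $a'\sim a$, then $u\in C_{aa'}$, while $x\notin C_{aa'}$ by (F1). The case $a\in M(x,u)$ is symmetric. Hence $ux$ leaves $C_{aa'}$ for at least $\pi$ ordered pairs $a\sim a'$ with $a\in M$. Each pair contributes $2s_{ux}$, because the edge is counted in both orders. If $ux$ is negative, then $s_{ux}=2$ and we obtain $4\pi$.

If $ux$ is positive, then $s_{ux}=1$ and these pairs give at least $2\pi$. In addition, $ux$ lies inside $C_{aa'}$ whenever $a\in O$ and $a'\sim a$. By \eqref{eq:degrees}, this gives at least another $2\pi$.
\end{proof}

\begin{lem}\label{lem:exists}
Some singleton, or some set $C_{uv}$ with $u\sim v$, is affordable.
\end{lem}
\begin{proof}
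We have $\sur(\{v\})=s(v)-(|N(v)|-1)$. If no singleton is affordable, the hypothesis of Lemma~\ref{lem:credit} therefore holds. Lemmas~\ref{lem:square}--\ref{lem:credit} then show that \eqref{eq:split} is nonnegative, so one of the sets $C_{uv}$ is affordable.
\end{proof}

By Lemma~\ref{lem:exists}, line 4 always succeeds. There are $O(|V|^2)$ candidates in each iteration, and Theorem~\ref{thm:double} follows.

\section{A $9/4$-Approximation from a Fractional Cover}\label{sec:frac}

Rounding a fractional cover to a double cover can be expensive on the negative edges. A vertex pivot has the opposite weakness: it spends too much on positive edges and has budget left on negative ones. We combine the two.

Given a fractional cover $y$, put $X_e=18y_e$, so that $X$ sums to at least $18$ on every bad triangle. For $r\in(0,1)$ define
\begin{equation}\label{eq:zr}
 z^r_e=\begin{cases}
 \mathbf 1[X_e\ge3r]+\mathbf 1[X_e\ge10+5r]&\text{if $e$ is positive},\\
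 \mathbf 1[X_e>8-8r]+\mathbf 1[X_e>18-6r]&\text{if $e$ is negative}.
 \end{cases}
\end{equation}
Also define joining probabilities
\begin{equation}\label{eq:p}
 p_e=\begin{cases}
 \min\bigl(1,\frac{13-X_e}{10}\bigr)&\text{if $e$ is positive and }X_e\le10,\\[2pt]
 \max\bigl(\frac14,\frac3{10}-\frac{X_e-10}{25}\bigr)&\text{if $e$ is positive and }X_e>10,\\[2pt]
 \min\bigl(\frac34,\frac{X_e}{16}\bigr)&\text{if $e$ is negative}.
 \end{cases}
\end{equation}
Their budgets are $b_e=2(1-p_e)$ for positive edges and $b_e=2p_e$ for negative edges.

Algorithm~\ref{alg:mix}, \textsc{MixedPivot}, finds the smallest of the vectors $z^r$ [line 2] and gives it to \textsc{EdgePivot} [line 3]. It builds a second clustering from vertex pivots with the probabilities $p$ [line 4], and returns the better of the two [line 5].

\begin{algorithm}[ht]
\caption{\textsc{MixedPivot}}\label{alg:mix}
\begin{algorithmic}[1]
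\STATE {\bfseries Input:} signed complete graph $G$, fractional cover $y$
\STATE choose $r\in(0,1)$ minimizing $|z^r|$
\STATE $\mathcal C_1\gets\textsc{EdgePivot}(G,z^r)$
\STATE build $\mathcal C_2$ by repeatedly deleting a set that is affordable for the budgets $b$ (Lemma~\ref{lem:vertex})
\STATE {\bfseries return} the one of $\mathcal C_1,\mathcal C_2$ with fewer mistakes
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:frac}
For every rational fractional cover $y$, \textsc{MixedPivot} runs in deterministic polynomial time and makes at most $\frac94|y|$ mistakes. In particular, $\OPT\le\frac94\tau^*$.
\end{thm}

We first recall how a vertex pivot is analyzed. For each vertex $u$, let $C_u\ni u$ be a random set. The sum $\sum_u\E\sur(C_u)$ has one term for each pivot and each edge. It is an \emph{endpoint term} if the pivot is an endpoint of the edge. The other terms fall into groups of three, one group per triangle. The sum of a group is the \emph{value} of that triangle.

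\begin{lem}\label{lem:derand}
Suppose that each $C_u$ is drawn from a given mixture of at most two product distributions, and that $\sum_u\E\sur(C_u)\ge0$. Then an affordable set can be found in deterministic polynomial time.
\end{lem}
\begin{proof}
Choose a pivot and one of its product distributions with nonnegative expected surplus. This expectation is an explicit multilinear polynomial of degree two in the inclusion probabilities. Replace the fractional probabilities by $0$ or $1$ one at a time, without decreasing the polynomial. The resulting set contains the pivot.
\end{proof}

\begin{lem}\label{lem:condition}
Let a bad triangle have joining probabilities $\alpha,\beta$ on its positive edges and $\gamma$ on its negative edge. Then
\[
 5\alpha\beta-\alpha-\beta\le2\gamma(1+\alpha\beta).
\]
\end{lem}
\begin{proof}
Let the positive edges have $X$-values $X_1\le X_2$, corresponding to $\alpha$ and $\beta$. Let the negative edge have value $X_3$. Then $2\gamma=\min(3/2,X_3/8)$.

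\smallskip\noindent\emph{Case 1: $X_2\le10$.}
Put $m=(\alpha+\beta)/2$. We have $m\le1$ and $m\le(26-X_1-X_2)/20\le2/5+X_3/20$. The function $t\mapsto(5t-2m)/(1+t)$ is increasing, and $\alpha\beta\le m^2$. Hence
\[
 \frac{5\alpha\beta-\alpha-\beta}{1+\alpha\beta}
 \le(5m-2)\frac{m}{1+m^2}
 \le\frac{\max(5m-2,0)}2\le2\gamma .
\]

\noindent\emph{Case 2: $X_2>10$.}
If $\beta=1/4$, then $5\alpha\beta-\alpha-\beta=(\alpha-1)/4\le0$. Otherwise $d=X_2-10$ lies in $(0,5/4)$, and $5\beta-1=1/2-d/5$.

We claim that $\alpha\le(5+d+X_3)/10$. If $X_1\le10$, this follows from $X_1\ge8-d-X_3$. If $X_1>10$, it follows from $\alpha\le3/10$. Consequently
\[
 \alpha(5\beta-1)\le\Bigl(\frac12+\frac d{10}\Bigr)\Bigl(\frac12-\frac d5\Bigr)+\frac{X_3}{20}
 \le\frac14+\frac{X_3}{20}.
\]
Also $\alpha(5\beta-1)\le1/2$ and $\beta\ge1/4$. Thus $5\alpha\beta-\alpha-\beta\le\min(1/4,X_3/20)\le2\gamma$.
\end{proof}

\begin{lem}\label{lem:vertex}
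A set that is affordable for the budgets $b$ can be found in deterministic polynomial time.
\end{lem}
\begin{proof}
Put each $v\ne u$ in $C_u$ independently with probability $p_{uv}$. An endpoint term equals $1-p_e$ for a positive edge and $p_e$ for a negative edge, so it is nonnegative.

Suppose that the edges at the pivot of a triangle have probabilities $\alpha,\beta$, and that the opposite edge has probability $\gamma$. The term of the opposite edge is
\begin{align*}
 &2(1-\gamma)(\alpha+\beta-\alpha\beta)-(\alpha+\beta-2\alpha\beta)&&\text{if it is positive},\\
 &2\gamma(\alpha+\beta-\alpha\beta)-\alpha\beta&&\text{if it is negative}.
\end{align*}
Summing over the three pivots gives the following values, where the signs are those of the edges with probabilities $\alpha,\beta,\gamma$ in this order:
\begin{align*}
 (+,+,+):&\quad2\alpha(1-\beta)(1-\gamma)+2\beta(1-\alpha)(1-\gamma)+2\gamma(1-\alpha)(1-\beta),\\
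 (+,+,-):&\quad\alpha+\beta-5\alpha\beta+2\gamma(1+\alpha\beta),\\
 (+,-,-):&\quad(1-\alpha)(\beta+\gamma)+(4-2\alpha)\beta\gamma,\\
 (-,-,-):&\quad3(\alpha\beta+\beta\gamma+\gamma\alpha)-6\alpha\beta\gamma .
\end{align*}
The second value is nonnegative by Lemma~\ref{lem:condition}. The other three are nonnegative on all of $[0,1]^3$. Now apply Lemma~\ref{lem:derand}.
\end{proof}

\begin{lem}\label{lem:mix}
Every $z^r$ is a double cover. If $r$ is uniform in $(0,1)$, then $3\,\E z^r_e+5b_e\le X_e$ for every edge $e$.
\end{lem}
\begin{proof}
Consider a bad triangle. If $z^r$ sums to $0$ on its positive edges, both have $X$-value below $3r$. The negative edge then has $X$-value above $18-6r$ and receives $2$. If the sum is $1$, one positive edge has $X$-value below $3r$ and the other below $10+5r$. The negative edge then has $X$-value above $8-8r$ and receives at least $1$. So $z^r$ is a double cover.

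Write $X=X_e$. Suppose first that $e$ is positive. If $X\le10$, then $3\,\E z^r_e=\min(X,3)$ and $5b_e=\max(X-3,0)$, which sum to $X$. If $X>10$, then
\[
 3\,\E z^r_e\le3+\tfrac35(X-10)\qquad\text{and}\qquad5b_e\le7+\tfrac25(X-10).
\]
Suppose next that $e$ is negative. If $X\le12$, the second indicator in \eqref{eq:zr} vanishes, so $3\,\E z^r_e\le3X/8$ and $5b_e=5X/8$. If $X>12$, then $3\,\E z^r_e\le3+(X-12)/2$ and $5b_e=15/2$. In each case the sum is at most $X$.
\end{proof}

The vector $z^r$ changes at only $O(|E|)$ values of $r$, so line 2 takes polynomial time. By Theorem~\ref{thm:double}, $\mathcal C_1$ makes at most $\E|z^r|$ mistakes. By Lemma~\ref{lem:vertex}, $\mathcal C_2$ makes at most $|b|$ mistakes. By Lemma~\ref{lem:mix}, the smaller of these numbers is at most
\[
 \frac{3\,\E|z^r|+5|b|}{8}\le\frac{18}{8}|y|=\frac94|y| .
\]
This proves Theorem~\ref{thm:frac}.

\section{Finding a Clustering from a Transversal}\label{sec:trans}

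Let $T$ be a transversal. Its edges are called \emph{marked} and have budget $4/3$. All other edges have budget $0$. An unmarked edge is \emph{strong} if it is positive and \emph{far} if it is negative. Since $T$ is a transversal,
\begin{equation}\label{eq:ssf}
 \text{no triangle consists of two strong edges and one far edge.}
\end{equation}
For a marked edge $e=uw$, let $c_e$ be the number of vertices joined to both $u$ and $w$ by strong edges. Let $f_{e,u}$ be the number of vertices $x$ such that $xu$ is strong and $xw$ is far. Define $f_{e,w}$ symmetrically, and put $f_e=f_{e,u}+f_{e,w}$. Vertices counted by $c_e$ favor keeping $u$ and $w$ together, while those counted by $f_e$ favor separating them.

Algorithm~\ref{alg:count}, \textsc{CountPivot}, uses these counts to assign each marked edge a class from Table~\ref{tab:classes} [line 3]. For a pivot $u$ it defines a random set $C_u\ni u$ as follows [line 4]. Choose mode 1 with probability $1/4$ and mode 2 with probability $3/4$. Given the mode, each other vertex $v$ joins independently. It joins surely if $uv$ is strong, never if $uv$ is far, and with the probability in the table if $uv$ is marked. The algorithm then derandomizes this choice [line 5].

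\begin{table}[ht]
\centering
\begin{tabular}{lllcccc}
\toprule
class & sign & condition & mode 1 & mode 2 & overall $p_e$ & credit $\kappa_e$\\
\midrule
P1 & $+$ & $5f_e\ge8c_e$ & $2/3$ & $0$ & $1/6$ & $5/27$\\
P2 & $+$ & $5f_e<8c_e$ & $1$ & $1/3$ & $1/2$ & $13/27$\\
N1 & $-$ & $f_e\ge c_e$ & $2/3$ & $2/3$ & $2/3$ & $1/3$\\
N2 & $-$ & $f_e<c_e$ & $5/6$ & $5/6$ & $5/6$ & $1/3$\\
\bottomrule
\end{tabular}
\caption{Joining probabilities of marked edges. The credits are used only in the analysis.}\label{tab:classes}
\end{table}

\begin{algorithm}[ht]
\caption{\textsc{CountPivot}}\label{alg:count}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} signed complete graph $G$, transversal $T$
\WHILE{$G$ has a vertex}
\STATE compute $c_e$, $f_e$ and the class of each marked edge in the current graph
\STATE define the random sets $C_u$ by Table~\ref{tab:classes}
\STATE find an affordable set $C$ by Lemma~\ref{lem:derand}
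\STATE output $C$ and delete it from $G$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:trans}
For every transversal $T$, \textsc{CountPivot} runs in deterministic polynomial time and makes at most $\frac43|T|$ mistakes. In particular, $\OPT\le\frac43\tau$.
\end{thm}

The edges of a maximal family of edge-disjoint bad triangles form a transversal, which gives the following consequence.

\begin{cor}
From any maximal family of $\nu$ edge-disjoint bad triangles, one can compute a clustering with at most $4\nu$ mistakes.
\end{cor}

Unlike in Section~\ref{sec:frac}, some triangles will have negative value. Call a triangle \emph{helpful} if it has at least two marked edges and no far edge. For a marked edge $e$, let $n_e$ be $2$ plus the number of helpful triangles containing $e$. The next lemma shows that there are many helpful triangles when the counts $c_e$ and $f_e$ conflict. Let $T'$ be the set of marked edges with $c_ef_e>0$.

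\begin{lem}\label{lem:balance}
$\displaystyle\sum_{e\in T'}\frac{c_ef_e}{n_e}\le\sum_{e\in T'}\frac{2c_ef_e}{2c_e+f_e}$.
\end{lem}
\begin{proof}
A \emph{conflict} is a tuple $(x,u,v,w)$ in which $xu$, $uv$ and $vw$ are strong and $xw$ is far. By \eqref{eq:ssf}, the edge $uw$ can be neither strong nor far, so it is marked. The same holds for $xv$. Call $uw$ the \emph{head} and $xv$ the \emph{tail} of the conflict. Reversing the tuple gives a conflict with head and tail exchanged. For a marked edge $e=uw$, exactly $c_ef_{e,u}$ conflicts have second vertex $u$ and last vertex $w$.

Fix such a conflict. We claim that $n_{xv}\ge c_e+f_{e,u}$. Replacing $v$ by any of the other $c_e-1$ choices $v'$ gives a conflict, so $xv'$ is marked. The edge $vv'$ is not far, because $uv$ and $uv'$ are strong. Thus $xvv'$ is helpful. Similarly, each of the other $f_{e,u}-1$ choices $x'$ for $x$ gives a helpful triangle $xvx'$. These triangles are distinct, since $v'w$ is strong and $x'w$ is far. This proves the claim.

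Summing over conflicts, we obtain
\[
 \sum_{e\in T'}\frac{c_ef_e}{n_e}
 =\sum_{\text{conflicts}}\frac1{n_{\text{head}}}
 =\sum_{\text{conflicts}}\frac1{n_{\text{tail}}}
 \le\sum_{e=uw\in T'}\Bigl(\frac{c_ef_{e,u}}{c_e+f_{e,u}}+\frac{c_ef_{e,w}}{c_e+f_{e,w}}\Bigr).
\]
The function $t\mapsto c_et/(c_e+t)$ is concave, so the last summand is at most $2c_ef_e/(2c_e+f_e)$.
\end{proof}

For a marked edge $e$, define
\[
 D_e=\begin{cases}
 -c_e/3&\text{in class P1},\\
 (c_e-2f_e)/3&\text{in class P2},\\
 -\min(c_e,f_e)/3&\text{in classes N1 and N2}.
 \end{cases}
\]

\begin{lem}\label{lem:triangles}
$\sum_u\E\sur(C_u)\ge\sum_{e\text{ marked}}(D_e+\kappa_en_e)$.
\end{lem}
\begin{proof}
An endpoint term is $0$ for an unmarked edge, $1/3+p_e$ for a marked positive edge, and $4/3-p_e$ for a marked negative edge. So the two endpoint terms of a marked edge total at least $2\kappa_e$.

Now take a pivot and an opposite edge. Suppose that the endpoints of that edge join with probabilities $p$ and $p'$, and that both join with probability $J$. The term of the edge is
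\begin{equation}\label{eq:terms}
\begin{aligned}
 \text{strong:}&\quad 2J-p-p', &\qquad \text{marked positive:}&\quad\tfrac13(p+p')+\tfrac23J,\\
 \text{far:}&\quad -J, &\qquad \text{marked negative:}&\quad\tfrac43(p+p')-\tfrac73J.
\end{aligned}
\end{equation}
We have $J=pp'$ unless both edges at the pivot are marked and positive. In that case $J$ equals $1/9$, $1/6$ or $1/3$ when zero, one or two of them are in class P2. In all three cases,
\begin{equation}\label{eq:joint}
 J\le(p+p')/3 .
\end{equation}
We go through the triangles by their number of marked edges.

\smallskip\noindent\emph{No marked edge.}
By \eqref{eq:ssf} the triangle has zero, two or three far edges, and all its terms vanish.

\smallskip\noindent\emph{One marked edge $e$.}
If the other two edges are strong, the value is $2p_e-2/3$ for positive $e$ and $2p_e-5/3$ for negative $e$. If one is strong and one is far, the value is $1/3-2p_e$ for positive $e$ and $4/3-2p_e$ for negative $e$. If both are far, the value is $0$. There are $c_e$ triangles of the first kind and $f_e$ of the second, so these values total exactly $D_e$.

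\smallskip\noindent\emph{Two marked edges and a far edge.}
Let the marked edges have probabilities $p,p'$ and joint probability $J$. The value is at least $(p+p')/3-J$. This is nonnegative by \eqref{eq:joint} if both are positive. If the edge with probability $p'$ is negative, the value is at least $4p/3-J\ge0$.

\smallskip
The remaining triangles are the helpful ones. We show that the value of each is at least the sum of the credits of its marked edges. Below, $p,p'$ denote probabilities of marked positive edges and $q,q'$ those of marked negative edges. Thus $p,p'\le1/2$ and $2/3\le q,q'\le5/6$.

\smallskip\noindent\emph{Two marked edges and a strong edge.}
\begin{itemize}
\item If both are positive, the value is $2/3+2J$. For zero, one or two edges in class P2 this is $8/9$, $1$ or $4/3$, while the credits total $10/27$, $18/27$ or $26/27$.
\item If exactly one is positive, the value is $5/3-2p(1-q)\ge4/3$. The credits total at most $22/27$.
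\item If both are negative, the value is $8/3-2(q+q'-qq')\ge2/3$. The credits total $2/3$.
\end{itemize}

\noindent\emph{Three marked edges.}
\begin{itemize}
\item If all are positive, the value is $2/3$ times the sum of the three probabilities and the three joint probabilities. For zero, one, two or three edges in class P2 it is $15/27$, $23/27$, $33/27$ or $45/27$. The credits total $15/27$, $23/27$, $31/27$ or $39/27$.
\item Suppose that exactly two are positive. Their terms are at least $2/9+7p'/9$ and $2/9+7p/9$. By \eqref{eq:joint}, the term of the negative edge is at least $5(p+p')/9$. The value is therefore at least $4/9+4(p+p')/3$. This suffices because $\kappa_e\le4p_e/3$ in classes P1 and P2.
\item Suppose that exactly one is positive. Its term is $(q+q')/3+2qq'/3\ge20/27$. The term of each negative edge is at least $\frac43\cdot\frac23-p\ge7/18>1/3$.
\item If all are negative, each term has the form $\frac43(q+q')-\frac73qq'$. This is $20/27$, $19/27$ or $65/108$, and so exceeds $1/3$.
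\end{itemize}
Each marked edge lies in $n_e-2$ helpful triangles. Adding the endpoint terms completes the proof.
\end{proof}

\begin{lem}\label{lem:edge}
If $e$ is marked and $e\notin T'$, then $D_e\ge0$. If $e\in T'$, then
\[
 D_e+\kappa_en_e\ge\frac38\Bigl(\frac{2c_ef_e}{2c_e+f_e}-\frac{c_ef_e}{n_e}\Bigr).
\]
\end{lem}
\begin{proof}
We omit the subscript $e$. Suppose that $cf=0$. If $e$ is negative, then $D=0$. If $e$ is positive and $c=0$, it is in class P1 and $D=0$. If $e$ is positive and $f=0<c$, it is in class P2 and $D>0$.

Now let $cf>0$. Since $\kappa n+\frac38cf/n\ge\sqrt{3\kappa cf/2}$, it suffices to prove
\begin{equation}\label{eq:goal}
 D+\sqrt{\tfrac32\kappa cf}\ \ge\ \frac{3cf}{4(2c+f)} .
\end{equation}

\noindent\emph{Classes N1 and N2.}
The square root equals $\sqrt{cf/2}$. Since $2c+f\ge2\sqrt{2cf}$, the right side is at most $\frac38\sqrt{cf/2}$. Finally, $\frac58\sqrt{cf/2}\ge\frac13\min(c,f)=-D$.

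\smallskip\noindent\emph{Class P1.}
Put $t=f/c\ge8/5$. After division by $c$, inequality \eqref{eq:goal} becomes
\[
 \sqrt{\frac{5t}{18}}-\frac{3t}{4(2+t)}\ge\frac13 .
\]
Equality holds at $t=8/5$. The derivative of the left side is $\sqrt{5/(72t)}-3/(2(2+t)^2)$. It is positive for $t\ge1$, because $(2+t)^2\ge8\sqrt t$ and $\sqrt{5/72}>3/16$.

\smallskip\noindent\emph{Class P2.}
Put $t=f/c<8/5$. After division by $c\sqrt t$, inequality \eqref{eq:goal} becomes
\[
 \frac1{3\sqrt t}-\frac{2\sqrt t}3+\sqrt{\frac{13}{18}}-\frac{3\sqrt t}{4(2+t)}\ge0 .
\]
The left side is decreasing on $(0,2]$. At $t=8/5$, its product with $\sqrt t$ is $\sqrt{52/45}-16/15$. This is positive because $52/45=260/225$.
\end{proof}

Lemmas~\ref{lem:triangles}, \ref{lem:edge} and~\ref{lem:balance} together give $\sum_u\E\sur(C_u)\ge0$. So Lemma~\ref{lem:derand} applies in every iteration, and Theorem~\ref{thm:trans} follows.

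\section{Lower Bounds}\label{sec:lower}

The star, which is the usual integrality gap example for correlation clustering \cite{CGW}, shows that Theorem~\ref{thm:double} is optimal.

\begin{thm}
Over all signed complete graphs containing a bad triangle,
\[
 \sup\frac{\OPT}{\tau_2}=1\qquad\text{and}\qquad2\le\sup\frac{\OPT}{\tau^*}\le\frac94 .
\]
\end{thm}
\begin{proof}
The upper bounds are Theorems~\ref{thm:double} and~\ref{thm:frac}. For the lower bounds, let the positive edges form a star with $d\ge2$ leaves. If the center is clustered with $j$ leaves, there are at least $d-j+\binom j2\ge d-1$ mistakes. Assigning $1$ to each positive edge gives a double cover, so $\tau_2\le d$ and $\tau^*\le d/2$. Let $d$ tend to infinity.
\end{proof}

For transversals, the example of Cao and Xu \cite{CX} and Theorem~\ref{thm:trans} give $1<\sup\OPT/\tau\le4/3$. The exact values of this supremum and of $\sup\OPT/\tau^*$ remain open. By Theorem~\ref{thm:double}, a graph with $\OPT>2\tau^*$, if one exists, has no half-integral optimal fractional cover.

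\end{document}
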